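\documentclass[12pt,letterpaper]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\usepackage[round,comma]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\1}{\mathbf 1}
\newcommand{\esp}{\mathbb E}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\logit}{logit}
\newenvironment{proofApp}[1]{\noindent\textbf{Proof of #1. }}{$\quad\blacksquare$\par\medskip}

\title{When Does Pragmatic Norm Enforcement Survive?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the farming game of \citet{chassang}, agents trade with one another and divide their output between humans and their own expansion. Chassang proves that a pragmatic norm enforcer holds at least half of the long-run weight against one selfish rival. This paper finds the exact exponential rate of the enforcer's long-run odds against any finite set of rivals with fixed rules that includes the selfish type, when a vanishing fraction of the population is replaced each period. Alignment can be sustained if and only if every rival that shares nothing is linked to a rival that accepts the enforcer by a chain of trading partners who each share less than one half. Further results cover every replacement rate, rivals whose rules depend on the population, and mutation that is biased against alignment and does not vanish.
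\end{abstract}

\section{Introduction}

Agents that give part of their output to humans expand more slowly than agents that keep it. Can a constitution protect such transfers by restricting trade? Against which rivals does the protection work, and how much sharing can it support?

\citet{chassang} studies the first question in a farming game. He proposes \emph{pragmatic norm enforcers}, which share and exclude outsiders only when they form a large enough majority. His main positive result (Proposition 4) is that the all-enforcer state has stationary weight at least $1/2$. It assumes a single selfish rival, one replacement per period, symmetric and vanishing mutation, and restrictions on the enforcer's thresholds. He studies a three-type model numerically, and observes that symmetric mutation is probably optimistic.

The natural conjecture is that the weight tends to one as the population size $N$ grows, whoever the rivals are. This paper shows that the conjecture is false and identifies the correct statement.

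The first set of results concerns any finite set of rivals with fixed rules that includes the selfish type, with $D=o(N)$ farms replaced per period. The odds of the all-enforcer state are $e^{NI+o(N)}$ for an explicit rate $I$ (Proposition~\ref{prop:rate}). No restriction on thresholds is needed, and excluding outsiders exactly when in the majority is the optimal trading rule. The formula gives a necessary and sufficient condition for sustainable alignment (Proposition~\ref{prop:dichotomy}). At Chassang's calibration, the enforcer's weight is about $1-e^{-0.628N}$ under one of his two specifications of recursive enforcement, and about $e^{-0.065N}$ under the other.

The second set of results allows every $D\le N$, and rivals whose rules depend on the population. Some pragmatic enforcer has weight exponentially close to one if, whenever enforcers are rare, each rival either accepts them or shares a little. In contrast, one selfish rival that trades only with itself defeats every constitution that shares near unanimity. With no assumption on rivals, the best guarantee under uniform mutation is exactly the reciprocal of the number of types (Proposition~\ref{prop:allD}).

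The third result treats persistent mutation. Against rivals that accept a minority of enforcers, alignment survives mutation rates of order $D/N$, even when reverse mutations are exponentially rarer. This order is optimal (Proposition~\ref{prop:mutation}).

\paragraph{Related literature.}
The model and the idea of pragmatic enforcement are due to \citet{chassang}. His Proposition~4 appears to be the strongest earlier result on the question. The role of types that discriminate among partners goes back to \citet{robson}; see also \citet{herold}.

The reduction to homogeneous populations is from \citet{fi06}. For two types and $D=1$, the rate is an integral of log relative fitness, as in \citet{fnti} and \citet{antal}, and that special case of Proposition~\ref{prop:rate} follows from the classical birth-death formula. \citet{fi08} give selection conditions for large populations with many strategies. Comparing the difficulty of leaving a state with that of returning to it follows \citet{fw} and \citet{ellison}. Here the comparison can be made exact because the rivals form an electrical network in the sense of \citet{doyle}.

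Replacing $D$ of $N$ individuals interpolates between the Moran and Wright--Fisher processes. \citet{alexandre} study this interpolation under weak selection, and \citet{chumley} bound fixation probabilities in a frequency-dependent Wright--Fisher model. The limit on mutation rates is an error threshold in the sense of \citet{eigen}.

\medskip
Section~\ref{sec:game} sets up the model. Sections~\ref{sec:fixed}, \ref{sec:adaptive} and~\ref{sec:mutation} present the three groups of results. Section~\ref{sec:discussion} describes what remains open. Appendix~\ref{app:proofs} contains the proofs.

\section{The Farming Game}\label{sec:game}

\subsection{Types and dynamics}

There are $N$ farms. The finite type space $X$ consists of a designed type $P$ and its \emph{rivals}. At each population distribution $\mu$, type $x$ sends a share $s_x\in[0,1)$ of its output to humans and accepts some set of partner types. A type is \emph{fixed} if neither choice depends on $\mu$. Every type accepts itself.\footnote{Otherwise a homogeneous population invests nothing, and the dynamics are undefined.} Two types \emph{trade} if each accepts the other. The selfish type $S$ shares nothing and accepts everyone. A farm of type $x$ invests
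\[
(1-s_x)\sum_{y\text{ trades with }x}\mu(y).
\]
Call $c_x=-\log(1-s_x)$ the \emph{cost} of $x$.

Each period, $D\in\{1,\dots,N\}$ farms, drawn uniformly without replacement, are replaced. Each entrant independently copies one of the $N$ original farms, chosen in proportion to investment. All farms then mutate independently according to a strictly positive matrix $(m_{y|x})$. Let $\lambda$ be the stationary distribution. With two types and $D=1$, this is the chain in Chassang's Proposition~4.

Given a focal type, let $K$ be its count, $p=K/N$ its share, and $q$ the probability that an entrant has this type. For $0<K<N$, define its \emph{advantage} by $\vartheta=\logit q-\logit p$, where $\logit p=\log\frac p{1-p}$. This is the log ratio of a focal farm's investment to the average investment of the other farms. If only the focal type $x$ and one other type $y$ are present,
\begin{equation}\label{eq:adv}
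\vartheta=c_y-c_x+\1\{x\text{ and }y\text{ do not trade}\}\logit p .
\end{equation}

\subsection{Enforcers}

A \emph{threshold enforcer} has a threshold $p_E\in[0,1)$ and a piecewise continuous schedule $\sigma:[0,1]\to[0,\bar s]$, where $\bar s<1$. When its population share is $p$, it shares $\sigma(p)$, and it accepts other types if and only if $p<p_E$. Write
\[
\ell(p)=-\log(1-\sigma(p)),\qquad L(p)=\int_0^p\ell,\qquad \bar L=L(1),
\]
and let $H(p)=-p\log p-(1-p)\log(1-p)$. Since $H'=-\logit$, the enforcer's advantage over $S$ and its integral are
\[
\theta(p)=\1\{p\ge p_E\}\logit p-\ell(p),\qquad \Lambda=\int_0^1\theta=H(p_E)-\bar L .
\]

A \emph{pragmatic enforcer} is the special case in which $\frac12\le p_E\le\ul p<\ol p\le1$ and $\sigma$ is zero up to $\ul p$, equals $\bar s$ from $\ol p$ on, and is linear in between. Chassang assumes $\ul p\ge1/(2-\bar s)$, which implies
\begin{equation}\label{eq:star}
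\theta(p)\ge0\quad\text{for all }p\in(0,1).
\end{equation}
For any threshold enforcer, \eqref{eq:star} forces $p_E\ge\frac12$ and $\sigma=\theta=0$ on $(0,p_E)$.

\subsection{Solution concept}

Let $\varphi_{y|x}$ be the probability that one $y$ farm among $N-1$ farms of type $x$ takes over when there is no mutation. Without mutation, absent types stay absent, and in a mixed state each type present grows with positive probability. The following result therefore applies.

\begin{lemma}[\citealp{fi06}]\label{lem:FI}
Fix $N$ and $D$. Suppose $m_{y|x}=\epsilon r_{y|x}+o(\epsilon)$ for $y\ne x$, with $r$ irreducible. As $\epsilon\to0$, $\lambda$ converges to a distribution on homogeneous states. The limit weights $(\pi_N(x))_{x\in X}$ are the stationary distribution of the chain on $X$ that jumps from $x$ to $y$ at rate $r_{y|x}\varphi_{y|x}$.
\end{lemma}

Sections~\ref{sec:fixed} and~\ref{sec:adaptive} study $\pi_N(P)$. Unless stated otherwise, the $r_{y|x}$ are arbitrary positive constants.

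\section{Stochastically Stable Alignment}\label{sec:fixed}

In this section the rivals are fixed types, one of them is $S$, and $D=o(N)$. A rival is \emph{open} if it accepts $P$. Otherwise it is a \emph{boycotter}. Let $\mathcal B$ be the set of boycotters. A minimum over an empty set is $+\infty$.

\subsection{The exact rate}

\paragraph{Barriers.}
Let $P$ be a threshold enforcer. For each rival $x$, set $A_x=\max_{[0,1]}U_x$, where
\[
U_x(p)=(1-p)c_x+L(p)+
\begin{cases}
H(p),&x\in\mathcal B,\\
H(\max\{p,p_E\})-H(p_E),&x\text{ open}.
\end{cases}
\]
For distinct rivals $x$ and $y$, set
\[
w(x,y)=\begin{cases}\max\{c_x,c_y\},&\text{if $x$ and $y$ trade},\\ \log(e^{c_x}+e^{c_y}),&\text{otherwise}.\end{cases}
\]
One may picture the all-$x$ population at altitude $c_x$, with a pass of height $w(x,y)$ leading to $y$ and a pass of height $A_x$ leading to $P$. The lowest route from $x$ to $P$ has height
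\[
W_x=\min\ \max\{w(x_0,x_1),\dots,w(x_{j-1},x_j),A_{x_j}\},
\]
where the minimum is over sequences $x=x_0,\dots,x_j$ of distinct rivals, $j\ge0$.

A \emph{trading chain} is a sequence of rivals in which consecutive types trade. Let $\beta_x$ be the minimum, over trading chains from $x$ to an open rival, of the largest cost in the chain, endpoints included.

\begin{proposition}[Exact rate of stochastic stability]\label{prop:rate}\leavevmode
\begin{enumerate}
\item[(i)] For every threshold enforcer,
\[
\lim_{N\to\infty}\frac1N\log\frac{\pi_N(P)}{1-\pi_N(P)}
=I(p_E,\sigma)\equiv\min\Big\{H(p_E),\ \min_{x\in\mathcal B}(c_x+A_x-W_x)\Big\}-\bar L .
\]
\item[(ii)] Under \eqref{eq:star}, and hence under Chassang's assumptions on thresholds,
\[
I(p_E,\sigma)=\min\Big\{H(p_E),\ \min_{x\in\mathcal B}F_x\Big\}-\bar L,
\qquad F_x=c_x+\big[\log(1+e^{c_x})-\beta_x\big]^+ .
\]
\item[(iii)] Replace $P$ by any type, with any trading rule, that has the same boycotters and shares at least $\sigma(p)$ when its population share is $p$. Then the upper limit of the normalized log odds in (i) is at most $I(\frac12,\sigma)$.
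\item[(iv)] If $\mathcal B$ is empty, the limit in (i) is $\Lambda$ for every irreducible $r$ such that $r_{y|x}>0$ if and only if $r_{x|y}>0$.
\end{enumerate}
\end{proposition}

Thus $\pi_N(P)\to1$ when $I>0$, and $\pi_N(P)\to0$ when $I<0$. In (ii), $I$ is a budget that does not depend on $\sigma$, minus the total cost $\bar L$ of sharing.

Without boycotters, the largest budget is $H(\frac12)=\log2$, and the restriction $\ul p\ge1/(2-\bar s)$ is unnecessary. With $p_E=\frac12$, even an enforcer that always shares the same amount $s$ has rate $\log(2(1-s))$, and prevails when $s<\frac12$. With $p_E=0$, its rate is $\log(1-s)$, in agreement with Chassang's Proposition~3. Part (iv) covers the three-type mutation matrix that he studies numerically.

\subsection{When alignment can be sustained}

\begin{definition}
A rival is \emph{entrenched} if it shares nothing and every trading chain from it to an open rival contains a type that shares at least one half. This includes the case in which no such chain exists.
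\end{definition}

\begin{definition}
Type $P$ \emph{shares near unanimity} if there are $s_0,w_0>0$ such that it shares at least $s_0$ whenever its population share exceeds $1-w_0$.
\end{definition}

\begin{proposition}[Dichotomy]\label{prop:dichotomy}\leavevmode
\begin{enumerate}
\item[(i)] If no rival is entrenched, then for every $\bar s\in(0,1)$ there are a pragmatic enforcer with maximal share $\bar s$ and a constant $c>0$ such that $\pi_N(P)\ge1-e^{-cN}$ for large $N$.
\item[(ii)] If some rival is entrenched, then for every type $P$ that shares near unanimity there is $c>0$ such that $\pi_N(P)\le e^{-cN}$ for large $N$.
\end{enumerate}
\end{proposition}

\paragraph{Application.}
Chassang's numerical example has $p_E=\bar s=0.5$, $\ul p=0.85$ and $\ol p=0.95$. This gives $\bar L=0.1-0.05\log2\approx0.065$ and $\Lambda\approx0.628$. Take as rivals the self-accepting types in his preference space $\{0,1\}^{n+1}$, and let them read $P$ as the vector $(1,\dots,1)$.

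He offers two specifications of recursive enforcement. In one, an agent rejects partners that fall below it in some coordinate. Then every rival is open, and $I=\Lambda>0$. In the other, it rejects all partners that differ from it. Then $(0,\dots,0,1)$ is entrenched, and $I=-\bar L<0$. His deterministic results hold under both specifications, but the long-run outcomes are opposite.

\section{Adaptive Rivals and Arbitrary Turnover}\label{sec:adaptive}

Rivals may now condition their behavior on the population, and $D$ is unrestricted. A \emph{clan} is a rival that always shares nothing, rejects $P$, and trades with no other rival.

\begin{proposition}[Arbitrary turnover]\label{prop:allD}
In (i) and (ii), the bounds hold for some $c>0$, all large $N$, and all $D\le N$.
\begin{enumerate}
\item[(i)] Suppose there are $s_0,w_0>0$ such that, whenever the share of $P$ is below $w_0$, each rival accepts $P$ or shares at least $s_0$. For every $\bar s\in(0,1)$, a pragmatic enforcer with $p_E=\frac12$ and $\ul p$ close enough to $1$ has $\pi_N(P)\ge1-e^{-cN}$. The required $\ul p$ depends only on $(s_0,w_0,\bar s)$.
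\item[(ii)] If some rival is a clan, every type $P$ that shares near unanimity has $\pi_N(P)\le e^{-cN}$.
\item[(iii)] Let all $r_{y|x}$ be equal, and let $N\ge2$ and $D$ be arbitrary. The threshold enforcer with $p_E=\frac12$ and $\sigma(p)=\bar s\,\1\{p=1\}$ has $\pi_N(P)\ge1/|X|$ against any rivals. If all rivals are clans, every type $P$ has $\pi_N(P)\le1/|X|$.
\end{enumerate}
\end{proposition}

\paragraph{Heuristic.}
A clan can use exclusion as effectively as an enforcer and pays nothing to humans. The best an enforcer can achieve against it is a tie. A fixed advantage enjoyed by a type while it is rare, however small, breaks the tie by a factor exponential in $N$. In (i) the enforcer has this advantage, and in (ii) the clan has it.

\section{Persistent Mutation}\label{sec:mutation}

This section takes no limit in the mutation rate. Let $p$ be the share of $P$, and let
\[
\epsilon_-=1-m_{P|P},\qquad \epsilon_+=\min_{x\ne P}m_{P|x}
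\]
measure how easily the constitution is lost and recovered. Set $\theta_*(p)=\inf_{p\le p'<1}\theta(p')$. Under \eqref{eq:star}, $\int_a^1\theta_*>0$ for every $a\in(0,1)$, because $\theta(p)\to\infty$ as $p\to1$.

\begin{proposition}[Persistent and biased mutation]\label{prop:mutation}\leavevmode
\begin{enumerate}
\item[(i)] Let $P$ be a threshold enforcer satisfying \eqref{eq:star}, and fix $a\in(0,1)$ and $\gamma>0$. There are $u_0>0$ and $N_0$, depending only on $(p_E,\sigma,a,\gamma)$, with the following property. For all $N\ge N_0$, all $D\le N$, all finite sets of rivals that accept $P$ whenever $p<p_E$, and all mutation matrices with $\epsilon_-\le u_0D/N$,
\[
\lambda(p\le a)\le\frac{\epsilon_-}{\epsilon_+}\exp\Big(-N\Big[\int_a^1\theta_*-\gamma\Big]\Big).
\]
\item[(ii)] If $X=\{P,S\}$ and $\epsilon_-\ge D/(4N)$, every type $P$ has $\esp_\lambda[p]\le6\epsilon_+/\epsilon_-$.
\end{enumerate}
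\end{proposition}

The bound in (i) does not depend on the number of rivals. It allows the limits of large population and rare mutation to be taken in either order. Part (ii) shows that $u_0$ cannot be raised to $1/4$.

If $\theta$ is nondecreasing and $a=\frac12$, the integral in (i) equals $\Lambda$. By Proposition~\ref{prop:rate}, no larger exponent holds for all $D$. This applies to Chassang's calibration: on $(0.85,0.95)$, $\theta'$ has the sign of $1-\sigma-5p(1-p)=5(1-p)^2+\frac14>0$, and $\theta$ is clearly nondecreasing elsewhere.

\section{Discussion}\label{sec:discussion}

\paragraph{Summary.}
Pragmatic enforcers gain from excluding others when they are strong and being tolerated when they are weak. This gain is worth at most $\log2$ per farm, and transfers to humans are paid out of it. Boycotters reduce the budget by an amount that depends on their own sharing and their trading links. The budget vanishes exactly when some rival is entrenched.

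\paragraph{Further work.}
Two questions are not settled here. First, the exact rate is unknown when $D$ is proportional to $N$. For fixed rivals, Proposition~\ref{prop:allD} decides whether alignment is sustainable in that regime unless some boycotter shares nothing and trades with another rival. Second, Proposition~\ref{prop:mutation} does not cover boycotters, and it locates the critical mutation rate only up to a constant factor.

\appendix
\section*{Appendix}
\numberwithin{equation}{section}
\section{Proofs}\label{app:proofs}

Unsubscripted $c$ and $C$ denote positive constants that do not depend on $N$ or $D$ and may change from line to line.

\subsection{Fixation probabilities}

Before mutation, the focal count changes by $\Delta=Y^+-Y^-$. Here $Y^+$ is binomial with parameters $(D,q)$, $Y^-$ is hypergeometric with mean $Dp$, and the two are independent. Let $g_t(z)=\int_0^ze^{-ty}dy$.

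\begin{lemma}[One period]\label{lem:step}
For $T,\eta>0$ there is $c>0$ such that the following hold when $0<K<N$ and $|t|\le T$.
\begin{enumerate}
\item[(a)] If $t\ge0$ and $\vartheta\ge t+\eta$, then $\log\esp e^{-t\Delta}\le-ctDp(1-p)$ for every $D$.
\item[(b)] Let $D\le cN$. If $\vartheta\ge t+\eta$, then $\esp g_t(\Delta)\ge0$. If $\vartheta\le t-\eta$, then $\esp g_t(\Delta)\le0$.
\end{enumerate}
\end{lemma}

\begin{proofApp}{Lemma \ref{lem:step}}
A hypergeometric variable with $D$ draws is distributed as a sum of $D$ independent Bernoulli variables, with some parameters $b_i\in[0,1]$ \citep{vm,hui}. Matching the mean $Dp$ and the variance $Dp(1-p)\frac{N-D}{N-1}$ gives
\[
\sum_ib_i=Dp,\qquad\sum_i(b_i-p)^2=Dp(1-p)\frac{D-1}{N-1}.
\]
The second derivative of $b\mapsto\log(1-b+be^t)$ lies in $[-Ct^2,0]$. Taylor's formula at $p$ yields
\[
\log\esp e^{-t\Delta}=D\log(1+\xi)-R,\qquad0\le R\le Ct^2Dp(1-p)\frac DN,
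\]
where $1+\xi=(1-q+qe^{-t})(1-p+pe^t)$.

Suppose $\vartheta\ge t+\eta$. By monotonicity in $q$ we may take $\vartheta=t+\eta$. Then
\[
\xi=-\frac{p(1-p)(e^t-1)(e^\eta-1)}{1-p+pe^{t+\eta}} .
\]
For $t\ge0$, $\log(1+\xi)\le\xi\le-ctp(1-p)$, which proves (a). For $t<0$, $\log(1+\xi)\ge c|t|p(1-p)$, so $\esp e^{-t\Delta}\ge1$ when $D/N$ is small. Since $g_t(\Delta)=(1-e^{-t\Delta})/t$ for $t\neq0$ and $\esp g_0(\Delta)=D(q-p)$, the first claim in (b) follows. The second follows by exchanging focal and other farms, which changes the signs of $\Delta$ and $\vartheta$.
\end{proofApp}

The rest of this subsection concerns two types without mutation. Let $\varphi$ be the probability that the focal type takes over from $K=1$.

\begin{lemma}[Leaving the boundary]\label{lem:climb}
Let $w\le\frac1{10}$ and $b\in(0,1]$. Suppose $q\ge bp^2$ for $p<w$. For every $D$, the probability of reaching $K\ge wN$ from $K=1$ is at least $e^{-N\omega_b(w)}$, where
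\[
\omega_b(w)=\sup_{0<z\le2w}z\log\frac{32e^4}{b^2z^4}=O\big(w\log(1/w)\big).
\]
\end{lemma}

\begin{proofApp}{Lemma \ref{lem:climb}}
Let $K=k\in[1,wN)$ and $j=\min\{k,D\}$. If $D\ge2k$, then $\Delta\ge j$ whenever the first $2k$ entrants are focal. If $D<2k$, no focal farm is removed with probability
\[
\prod_{i=0}^{j-1}\Big(1-\frac{\max\{k,D\}}{N-i}\Big)\ge2^{-j},
\]
and then $\Delta\ge j$ whenever the first $j$ entrants are focal. In both cases,
\[
\Pr(\Delta\ge j)\ge(q^2/2)^j\ge\prod_{i=k}^{k+j-1}\frac{b^2}{32}\Big(\frac iN\Big)^4 .
\]
Let $n=\lfloor2wN\rfloor$. Each factor is at most one, so downward induction on $k$ bounds the probability of reaching $wN$ from $k$ below by the product of these factors over $k\le i\le n$. Take $k=1$ and use $n!\ge(n/e)^n$.
\end{proofApp}

\begin{lemma}[Fixation rates]\label{lem:fix}
Let $f$ be the sum of a bounded piecewise continuous function and the function $\1\{p\in J\}\logit p$, where $J$ is a possibly empty interval. Set $U(p)=-\int_0^pf$, and let $D=o(N)$. If $\vartheta\ge f(p)$ in all mixed states, then $\varphi\ge e^{-N\max U-o(N)}$. If $\vartheta\le f(p)$ in all mixed states, then $\varphi\le e^{-N\max U+o(N)}$.
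\end{lemma}

\begin{proofApp}{Lemma \ref{lem:fix}}
Fix a small $\eta>0$. For a continuous $\psi$ on $[0,1]$, write
\[
\Psi(p)=\int_0^p\psi,\qquad h(k)=\int_0^ke^{-N\Psi(y/N)}dy .
\]
For large $N$, $\psi$ varies by at most $\eta$ over distances $D/N$. Hence, for either sign of $\Delta$,
\begin{equation}\label{eq:scale}
h'(K)\,g_{\psi(p)+\eta}(\Delta)\le h(K+\Delta)-h(K)\le h'(K)\,g_{\psi(p)-\eta}(\Delta).
\end{equation}

\emph{Lower bound.} The function $f$ is integrable and bounded below near $1$. So we can choose $\psi\le f-2\eta$ on $[\eta/2,1)$ with $\int|\psi-f|\le3\eta$. By \eqref{eq:scale} and Lemma~\ref{lem:step}(b), $h(K)$ is a submartingale until $K\le\eta N/2$ or $K=N$. By optional stopping, the fixation probability from any $K\ge\eta N$ is at least
\[
\frac{h(\eta N)-h(\eta N/2)}{h(N)}\ge\frac\eta2\exp\Big(-N\big[\max U+\max_{[0,\eta]}|U|+6\eta\big]\Big).
\]
Since $f\ge\logit p-C$ on $(0,\frac12]$, Lemma~\ref{lem:climb} applies with $w=\eta$ and a constant $b$ independent of $\eta$. Multiply the two bounds and let $\eta\to0$.

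\emph{Upper bound.} Since $f$ is bounded above near $0$, we can choose $\psi\ge f+2\eta$ on $(0,1-\eta]$ with $\int|\psi-f|\le3\eta$. Now $h(K)$ is a supermartingale until $K=0$ or $K\ge(1-\eta)N$. Therefore
\[
\varphi\le\frac{h(1)}{h((1-\eta)N)}\le\exp\Big(-N\big[\max_{[0,1-\eta]}U-3\eta\big]+o(N)\Big).
\]
Let $\eta\to0$.
\end{proofApp}

For unrestricted $D$, the benchmark is the \emph{symmetric chain}, in which $\vartheta=\logit p$. Its entrant probability is
\[
q_0(p)=\frac{p^2}{p^2+(1-p)^2}\in[p^2,2p^2].
\]
Let $h_0(k)$ be its fixation probability from $k$, and let $\varphi_0=h_0(1)$.

If two populations have ordered counts and similarly ordered entrant probabilities, their next counts can be coupled in the same order: nest the sets of focal farms, remove the same positions, and use the same uniform variables for entrants. Since $q_0$ is increasing, $h_0$ is nondecreasing. For the same reason, $\varphi\ge\varphi_0$ if always $\vartheta\ge\logit p$, and $\varphi\le\varphi_0$ if always $\vartheta\le\logit p$. Lemma~\ref{lem:climb} gives
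\begin{equation}\label{eq:h0}
h_0(\lceil wN\rceil)\le e^{N\omega_1(w)}\varphi_0\qquad\text{for }w\le\tfrac1{10}.
\end{equation}

\begin{lemma}[Breaking the tie]\label{lem:tie}
For $\kappa,w_0>0$ there is $c>0$ such that the following holds for large $N$ and all $D$. If $\vartheta\ge\logit p+\kappa\1\{p<w_0\}$ in all mixed states, then $\varphi\ge e^{cN}\varphi_0$.
\end{lemma}

\begin{proofApp}{Lemma \ref{lem:tie}}
We may assume $w_0<1$. Take $w<\min\{w_0,\frac1{10}\}$ with $e^\kappa q_0(w)\le q_0(w_0)$. Let $\tau$ be the first time $K\notin(0,wN)$. Consider the process whose advantage is $\logit p+\kappa$ before $\tau$ and $\logit p$ afterwards. By the choice of $w$, the coupling keeps it below the given chain. So it suffices to bound its fixation probability.

Let $Q=\sum_{n<\tau}Dp_n$. A history ending in fixation has $\sum_{n<\tau}Y_n^+\ge wN-1$. Its likelihood ratio relative to the symmetric chain is therefore
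\begin{equation}\label{eq:LR}
\prod_{n<\tau}\frac{e^{\kappa Y^+_n}}{\big(1+q_0(p_n)(e^\kappa-1)\big)^D}\ge\exp\big(\kappa(wN-1)-2e^\kappa wQ\big).
\end{equation}

We next bound $Q$ under the symmetric chain. Before $\tau$ its advantage is below $-2$. Lemma~\ref{lem:step}(a), applied to the other type with $t=\eta=1$, shows that $\exp(K_n+c'\sum_{i<n}Dp_i)$, stopped at $\tau$, is a supermartingale for an absolute constant $c'>0$.

If $Q>\sqrt wN$, there is a first time $n<\tau$ with $\sum_{i\le n}Dp_i>\sqrt wN$. At that time the supermartingale is at least $e^{c'(\sqrt w-w)N}$, and $K_n<wN$. The maximal inequality, the strong Markov property and \eqref{eq:h0} give
\[
\Pr(Q>\sqrt wN,\ \text{fixation})\le e^{1-c'(\sqrt w-w)N}e^{N\omega_1(w)}\varphi_0\le\varphi_0/2
\]
for $w$ small and $N$ large. Summing \eqref{eq:LR} over the remaining fixation histories,
\[
\varphi\ge\tfrac12\varphi_0\exp\big(\kappa(wN-1)-2e^\kappa w^{3/2}N\big).
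\]
For small $w$ this proves the lemma.
\end{proofApp}

\subsection{Fixed rivals}

\begin{proofApp}{Proposition \ref{prop:rate}}
\emph{Step 1: jump rates.} By \eqref{eq:adv}, the advantage of $P$ over a rival $x$ is a function of the form in Lemma~\ref{lem:fix}, equal to $-U_x'$ except at finitely many points. Applying the lemma to each type in turn gives, up to factors $e^{o(N)}$,
\begin{equation}\label{eq:rates}
\varphi_{P|x}\approx e^{-N(A_x-c_x)},\qquad
\varphi_{x|P}\approx e^{-N(A_x-U_x(1))},\qquad
\varphi_{y|x}\approx e^{-N(w(x,y)-c_x)} .
\end{equation}
For the last relation, the function $U$ in the lemma is $p(c_y-c_x)$ if the rivals $x$ and $y$ trade, and $p(c_y-c_x)+H(p)$ otherwise. Its maximum is $(c_y-c_x)^+$ or $\log(1+e^{c_y-c_x})$, respectively.

By the Markov chain tree formula \citep[Ch.~6]{fw}, the stationary weight of a state is proportional to the sum, over spanning trees directed toward it, of the products of their jump rates. Changing rates by factors $e^{o(N)}$ thus changes ratios of weights by factors $e^{o(N)}$. We may therefore take the jump rates to be exactly the exponentials in \eqref{eq:rates}.

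If $\mathcal B$ is empty, then $U_x(1)=-\Lambda$ for all $x$. The weights $e^{N\Lambda}$ for $P$ and $e^{-Nc_x}$ for $x$ satisfy detailed balance on every edge. Since $\min_xc_x=c_S=0$, this proves (iv).

\emph{Step 2: the network.} Let $v_x=e^{Nc_x}\pi_N(x)/\pi_N(P)$. With sums running over rivals, the balance equation at a rival $x$ is
\[
(\mathcal Lv)_x\equiv\sum_{y\ne x}e^{-Nw(x,y)}(v_x-v_y)+e^{-NA_x}v_x=e^{-N(A_x-U_x(1))}.
\]
The matrix $\mathcal L$ is symmetric and positive definite, with
\[
v^\top\mathcal Lv=\sum_{\{x,y\}}e^{-Nw(x,y)}(v_x-v_y)^2+\sum_xe^{-NA_x}v_x^2 .
\]
Let $G=\mathcal L^{-1}$. Then
\begin{equation}\label{eq:odds}
\frac{1-\pi_N(P)}{\pi_N(P)}=\sum_{x,y}G(x,y)\,e^{-N(c_x+A_y-U_y(1))}.
\end{equation}
The maximum principle and symmetry give $0\le G(x,y)\le\min\{G(x,x),G(y,y)\}$. Also,
\[
1/G(x,x)=\min\{v^\top\mathcal Lv:v_x=1\}.
\]

This minimum lies between $|X|^{-2}e^{-NW_x}$ and $|X|^2e^{-NW_x}$. For the lower bound, follow a sequence attaining $W_x$. Either some increment of $v$ or its final value is at least $1/|X|$ in absolute value. For the upper bound, let $v$ be the indicator of the rivals reachable from $x$ by links with $w<W_x$. Each of them has $A_y\ge W_x$, and each link leaving the set has $w\ge W_x$.

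Hence the $(x,y)$ term of \eqref{eq:odds} is $O(e^{-NE(x,y)})$, where
\[
E(x,y)=c_x+A_y-U_y(1)-\min\{W_x,W_y\},
\]
and this order is exact when $x=y$.

\emph{Step 3: the largest term.} Every rival has $U_y\ge U_S$, so $W_S=A_S$ and $E(S,S)=\Lambda$. For $x\in\mathcal B$, $U_x(1)=\bar L$ and $E(x,x)=c_x+A_x-W_x-\bar L$. So some diagonal term has exponent $I$. It remains to show $E(x,y)\ge I$ for all pairs. Note that $W_z\le A_z$ for every rival $z$.
\begin{itemize}
\item If $y$ is open, $E(x,y)\ge c_x+A_y-W_y+\Lambda\ge\Lambda$.
\item Let $y\in\mathcal B$ and let $x$ be open. For every $p$,
\[
c_x+U_y(\max\{p,p_E\})\ge U_x(p)+H(p_E).
\]
Thus $c_x+A_y-A_x\ge H(p_E)$, and $E(x,y)\ge\Lambda$.
\item Let $x,y\in\mathcal B$. If $c_x\ge c_y$, then $E(x,y)\ge E(y,y)$. Otherwise $A_y\ge A_x$, and $E(x,y)\ge E(x,x)$.
\end{itemize}
This proves (i).

\emph{Step 4: the closed form.} Assume \eqref{eq:star}. For open $x$, $U_x'=-c_x-\theta\le0$, so $A_x=c_x$. For $x\in\mathcal B$, the same inequality holds on $(p_E,1)$. On $[0,p_E]$ we have $U_x=(1-p)c_x+H(p)$, which peaks at $1/(1+e^{c_x})\le\frac12\le p_E$. So $A_x=\log(1+e^{c_x})$.

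For $x\in\mathcal B$ it follows that $W_x\le\min\{A_x,\beta_x\}$, that is, $c_x+A_x-W_x\ge F_x$. We show that equality holds at any $x$ that minimizes $F$ on $\mathcal B$.

Suppose instead that $W_x<\min\{A_x,\beta_x\}$. Along a sequence attaining $W_x$, let $z$ be the first type that is open, does not trade with its successor, or is last. The portion from $x$ to $z$ is a trading chain with costs at most $W_x<\beta_x$. Hence $z\in\mathcal B$ and $\beta_z>W_x$. A non-trading link out of $z$ has height at least $\log(1+e^{c_z})=A_z$. So $A_z\le W_x<A_x$, whether or not $z$ is last. This gives $c_z<c_x$ and $\beta_z>A_z$. Then $F_z=c_z<F_x$, a contradiction. This proves (ii).

\emph{Step 5: other trading rules.} By \eqref{eq:adv}, a type as in (iii) has advantage at most $c_x-\ell(p)+\logit p$ over a boycotter $x$. Over an open rival $x$, its advantage is at most $c_x-\ell(p)+(\logit p)^+$. These are the advantages of the threshold enforcer $(\frac12,\sigma)$. By Lemma~\ref{lem:fix}, up to factors $e^{o(N)}$, the jump rates into $P$ are at most those for that enforcer, and the rates out of $P$ are at least those for that enforcer. Rates between rivals are unchanged.

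The odds against $P$ equal $\sum_yr_{y|P}\varphi_{y|P}T_y$, where $T_y$ is the expected time for the chain on $X$ to reach $P$ from $y$. This is the expected lifetime of the chain on rivals, killed at the rates of jumping to $P$. It can only increase when those rates decrease. Part (iii) follows from (i).
\end{proofApp}

\begin{proofApp}{Proposition \ref{prop:dichotomy}}
A rival $x$ is entrenched exactly when $c_x=0$ and $\beta_x\ge\log2$, that is, when $x\in\mathcal B$ and $F_x=0$.

For (i), take $p_E=\frac12$ and $\ul p\ge1/(2-\bar s)$. The budget in Proposition~\ref{prop:rate}(ii) is positive and does not depend on $\ul p$. Since $\bar L\le-(1-\ul p)\log(1-\bar s)$, we have $I>0$ for $\ul p$ close to $1$.

For (ii), let $x$ be entrenched and let $\sigma=s_0\1\{p>1-w_0\}$. By Proposition~\ref{prop:rate}(iii), it suffices to show $I(\frac12,\sigma)<0$. Any sequence in the definition of $W_x$ uses a non-trading link, ends at a boycotter, or is a trading chain to an open rival. In each case its height is at least $\log2$. Therefore
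\[
I(\tfrac12,\sigma)\le A_x-\bar L-\log2=\max_p\Big[H(p)-\int_p^1\ell\Big]-\log2 .
\]
This is negative, because $H<\log2$ away from $\frac12$ and $\int_{1/2}^1\ell>0$.
\end{proofApp}

\subsection{Arbitrary turnover and persistent mutation}

\begin{proofApp}{Proposition \ref{prop:allD}}
We use the balance equation
\begin{equation}\label{eq:bal}
\pi_N(z)\sum_{x\ne z}r_{x|z}\varphi_{x|z}=\sum_{x\ne z}\pi_N(x)r_{z|x}\varphi_{z|x}.
\end{equation}

\emph{Part (i).} We may assume $w_0\le\frac14$ and $s_0<1$. Let
\[
\kappa=\min\{\log3,-\log(1-s_0)\},\qquad\bar\ell=-\log(1-\bar s),\qquad w=1-\ul p\le e^{-\bar\ell}/4 .
\]
By \eqref{eq:adv}, the advantage of $P$ over any rival $x$ is at least $\logit p+\kappa\1\{p<w_0\}$ for $p\le1-w$. Apply Lemma~\ref{lem:tie} to a chain modified only above $1-w$. It shows that $P$ reaches $p>1-w$ with probability at least $e^{c'N}\varphi_0$, where $c'>0$ depends only on $(s_0,w_0)$. The advantage is nonnegative for $p\ge\frac12$, so $K$ is a submartingale there. From $p>1-w$, fixation therefore has probability at least $1-2w$. Thus
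\[
\varphi_{P|x}\ge\tfrac12e^{c'N}\varphi_0 .
\]

Now make $x$ the focal type. For $p\ge w$ we have $q\le q_0(p)$, so $h_0(K)$ has nonpositive drift. For $0<p<w$,
\[
q\le2e^{\bar\ell}p^2\le\min\{p/2,\ q_0(w')\},\qquad\text{where }w'=(2e^{\bar\ell})^{1/2}w .
\]
In such a period, the coupling bounds the expected next value of $h_0(K)$ by $h_0(\lceil w'N\rceil)$. The process $\min\{K,wN\}$ has drift at most $-Dp/2\le-1/(2N)$ in these periods, and nonpositive drift in all others. Starting from $K=1$, the expected number of these periods is thus at most $2N$. If $w'\le\frac1{10}$, \eqref{eq:h0} gives
\[
\varphi_{x|P}\le\varphi_0+2Nh_0(\lceil w'N\rceil)\le3Ne^{N\omega_1(w')}\varphi_0 .
\]
Choose $w$ so that also $\omega_1(w')\le c'/2$. Then \eqref{eq:bal} at $z=P$ gives $1-\pi_N(P)\le CNe^{-c'N/2}$.

\emph{Part (ii).} Let $z$ be a clan. Every other type has advantage at most $\logit p$ over $z$, so $\varphi_{x|z}\le\varphi_0$. Lemma~\ref{lem:tie} with $\kappa=-\log(1-s_0)$ gives $\varphi_{z|P}\ge e^{cN}\varphi_0$. By \eqref{eq:bal}, $\pi_N(P)\le Ce^{-cN}$.

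\emph{Part (iii).} The stated enforcer has advantage at least $\logit p$ over every rival. Hence $\varphi_{P|x}\ge\varphi_0\ge\varphi_{x|P}$, and \eqref{eq:bal} gives $(|X|-1)\pi_N(P)\ge1-\pi_N(P)$. Any type has advantage at most $\logit p$ over a clan. If all rivals are clans, all these inequalities are therefore reversed.
\end{proofApp}

\begin{proofApp}{Proposition \ref{prop:mutation}}
Let $P$ be focal, and let $K'$ be its count after replacement and mutation.

\emph{Part (i).} If $p<p_E$, a $P$ farm invests $1-\sigma(p)$ and a rival invests at most $1$. If $p\ge p_E$, a $P$ farm invests $(1-\sigma(p))p$ and a rival invests at most $1-p$. Thus $\vartheta\ge\theta(p)\ge0$ whenever $0<K<N$.

Let $u=\epsilon_-N/D\le u_0$. Let $\mathcal T$ be the set of states with $1-p<C_1u$, where $C_1$ is a large constant chosen below. It contains the all-$P$ state. Take $u_0\le\frac12$ with $C_1u_0<1-a$. Splitting the stationary chain into excursions from $\mathcal T$ gives
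\begin{equation}\label{eq:cycle}
\lambda(p\le a)\le\rho\,\bar T .
\end{equation}
Here $\rho$ is the largest probability, starting in $\mathcal T$, of reaching $\{p\le a\}$ before the next visit to $\mathcal T$, and $\bar T$ is the largest expected hitting time of $\mathcal T$.

\emph{Bounding $\bar T$.} Let $\alpha=\min\{1,\gamma/4\}$ and $\alpha'=\alpha(1-\epsilon_-)\ge\alpha/2$. Jensen's inequality, applied to mutations and to $Y^-$, and the bound $q\ge p$ give
\[
\esp e^{\alpha K'}\ge e^{\alpha'K}\big[(1-p+pe^{\alpha'})e^{-\alpha'p}\big]^D
\ge e^{\alpha K}\exp\Big(Dp\Big[\frac{\alpha^2(1-p)}{8e}-\alpha u\Big]\Big).
\]
The last step uses that $y\mapsto\log(1-p+pe^y)$ has second derivative at least $p(1-p)/e$ on $[0,1]$. If $C_1\ge16e/\alpha$, the drift of $e^{\alpha K}$ is at least $c/N$ at states outside $\mathcal T$ with $K\ge1$. At $K=0$ it is at least $\alpha\epsilon_+$. Since $e^{\alpha K}\le e^{\alpha N}$, optional stopping gives
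\begin{equation}\label{eq:Tbar}
\bar T\le CNe^{\gamma N/4}/\epsilon_+ .
\end{equation}

\emph{Bounding $\rho$.} Let $\psi=\min\{(\theta_*-\eta)^+,T\}$, with $\psi(0)=0$ and $\psi(1)=T$. Choose $\eta$ small and $T$ large so that $\int_a^1\psi\ge\int_a^1\theta_*-\gamma/4$. Set
\[
V(k)=\exp\Big(-N\int_0^{k/N}\psi\Big).
\]
Attaching a mutation coin to each of the $N$ positions gives $K'\ge K+\Delta-Z$, where $Z$ is binomial with parameters $(N,\epsilon_-)$ and independent of $\Delta$. Let $t=\psi(p)$. Since $\psi$ is nonnegative and nondecreasing,
\[
V(K')\le V(K)e^{-t(K'-K)}\le V(K)e^{-t\Delta+tZ},\qquad\esp e^{tZ}\le\exp(te^TuD).
\]
If $t>0$ and $K<N$, then $p\ge\frac12$ and $\vartheta\ge t+\eta$. Lemma~\ref{lem:step}(a) then gives
\begin{equation}\label{eq:V}
\esp V(K')\le V(K)\exp\big(tD[e^Tu-c(1-p)]\big).
\end{equation}
This also holds if $t=0$ or $K=N$. For $C_1$ large, $V(K)$ is therefore a supermartingale outside $\mathcal T$. By optional stopping, $\rho V(aN)$ is at most the largest value, over starting states in $\mathcal T$, of
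\[
\esp\big[V(K')\,\1\{\text{the next state is outside }\mathcal T\}\big].
\]

If $\mathcal T$ contains only the all-$P$ state, this expectation is at most
\[
V(N)\,\esp[Ze^{TZ}]\le CN\epsilon_-e^{CuN}V(N).
\]
Otherwise $C_1u>1/N$, so $1<C_1N^2\epsilon_-$. On $\mathcal T$ we have $V(K)\le V(N)e^{TC_1uN}$. By \eqref{eq:V}, the expectation is then at most $e^{CuN}V(N)\le C_1N^2\epsilon_-e^{CuN}V(N)$. In both cases,
\[
\rho\le CN^2\epsilon_-\exp\Big(-N\Big[\int_a^1\psi-Cu_0\Big]\Big).
\]
The constants depend only on $(p_E,\sigma,a,\gamma)$. Choose $u_0$ with $Cu_0\le\gamma/4$. Combine this bound with \eqref{eq:cycle} and \eqref{eq:Tbar}, and choose $N_0$ so that the remaining factor $CN^3$ is at most $e^{\gamma N/4}$.

\emph{Part (ii).} By \eqref{eq:adv}, any type facing $S$ has $q\le\max\{p,q_0(p)\}$. Moreover
\[
\frac{q_0(p)}p=\frac1{2p+1/p-2}\le1+\zeta,\qquad\zeta=\frac{\sqrt2-1}2 .
\]
Since $D/N\le4\epsilon_-$ and $1-4\zeta>\frac16$,
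\[
\esp[K'\mid K]\le(1-\epsilon_-)\Big(1+\zeta\frac DN\Big)K+N\epsilon_+\le\Big(1-\frac{\epsilon_-}6\Big)K+N\epsilon_+ .
\]
Taking expectations under $\lambda$ proves the claim.
\end{proofApp}

\end{document}
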